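\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand\CO{\mathcal O}
\newcommand\CL{\mathcal L}
\newcommand\fg{\mathfrak g}
\newcommand\fm{\mathfrak m}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\bZ{\mathbb Z}
\newcommand\la{\lambda}
\DeclareMathOperator\Ind{Ind}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\tr{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Unipotent representations and functions on orbits]
{Unipotent representations and functions on covers of classical nilpotent orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Notation and preliminaries}

The tools collected here are standard. Proposition \ref{p:ind} is the
vanishing argument of \cite{McG} and \cite{Br} with a line bundle added;
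compare \cite{S} and \cite{GLS}. Lemma \ref{l:det} comes from the classical
factorization of a centrosymmetric determinant, and identities like its
part (a) appear in \cite[\S11]{BV} and \cite{W}. We use these tools to give a
short proof of the main theorem of Barbasch's paper \cite{B2}, stated below as
Theorem \ref{t:main}.

\medskip
Let $G$ be a connected complex reductive group and $K$ a maximal compact
subgroup. Locally finite $K$-modules are identified with algebraic
$G$-modules, and $\Ind$ means algebraic induction. The ring of regular
functions on a variety $Z$ is $R(Z)$. For a nilpotent $e\in\fg$ with orbit
$\CO$ and centralizer $G(e)$, put
\[
A(\CO)=G(e)/G(e)_0,\qquad \widetilde\CO=G/G(e)_0,\qquad
R(\CO)_\chi=\Ind_{G(e)}^G\chi ,
\]
where $\chi$ is a character of $A(\CO)$. We need two facts from algebraic
geometry.
\begin{enumerate}
\item[(F1)] $\Spec R(\widetilde\CO)$ is normal, finite over $\overline\CO$, and
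has rational singularities \cite[\S6]{Br}. The complement of $\widetilde\CO$ in
it has codimension at least $2$.
\item[(F2)] Let $Z$ have rational singularities and trivial canonical sheaf,
and be projective and generically finite over an affine variety. Then a
globally generated line bundle on $Z$ has no higher cohomology. This is
Grauert--Riemenschneider vanishing, in the form \cite[Theorem 1-2-3]{KMM},
applied to a resolution of $Z$.
\end{enumerate}

Let $P=MN$ be a parabolic subgroup with $e\in\fp$. Let $e'$ be the image of $e$
in $\fm$, and $\CO'$ its $M$-orbit. Assume that
\begin{equation}\label{e:dim}
\dim G(e)=\dim M(e'),
\end{equation}
so that $\CO$ is induced from $\CO'$. A character $\psi$ of $A(\CO')$ is also
viewed as a character of $P(e)$, through $P(e)\to M(e')$.

\begin{proposition}\label{p:ind}
Let $\xi$ be a character of $P$ such that $G\times_P\xi$ is globally generated.
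Suppose there is a regular function $\Delta$ on $\overline{\CO'}+\fn$, with
$\Delta(p\cdot z)=\xi(p)^{-2}\Delta(z)$, which is nonzero and squarefree on
$y+\fn$ for every $y\in\CO'$. Then
\[
\Ind_M^G\big(\xi\otimes R(\CO')_\psi\big)\cong\Ind_{P(e)}^G(\xi\psi).
\]
In particular this holds for $\xi=1$, with $\Delta=1$.
\end{proposition}

\begin{proof}
Put $Y=\Spec R(\widetilde{\CO'})$ and $Z=G\times_P(Y\times_\fm\fp)$, and let
$\CL$ be the pullback of $G\times_P\xi$ to $Z$. The group $A(\CO')$ acts on $Z$
and commutes with $G$. The moment map $Z\to\fg$ is projective, and
$\dim Z=\dim\CO$ by \eqref{e:dim}. So the points over the $G$-orbit of
$(1,e)\in G\times_P\fp$ form a dense open set
$Z_0\cong G\times_{P(e)}A(\CO')$, which is a finite cover of $\CO$. The
$\psi$-part of $H^0(Z_0,\CL)$ is $\Ind_{P(e)}^G(\xi\psi)$.

Locally $Z$ is the product of $Y$ and a smooth variety, so it is normal with
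rational singularities. The smooth open set
$Z_1=G\times_P(\widetilde{\CO'}\times_\fm\fp)$ has complement of codimension at
least $2$. It carries a volume form, because $\widetilde{\CO'}$ has an invariant
one and $\fn$ is dual to $\fg/\fp$. By (F2), $H^i(Z,\CL)=0$ for $i>0$.

Next, $H^0(Z,\CL)=H^0(Z_0,\CL)$. Indeed, if $f$ is a section over $Z_0$, then
$f^2\Delta$ is a function on $Z_0$. It is integral over $R(\overline\CO)$ by
(F1), hence regular on $Z$. Every prime divisor of $Z$ meets $Z_1$, and $\Delta$
vanishes along it to order at most one, since otherwise $\Delta$ would have a
repeated factor on some $y+\fn$. So $f$ has order at least $-1/2$ along every
divisor, and therefore has no pole.

It remains to compute an Euler characteristic. The $\psi$-part of $H^i(Z,\CL)$
is $H^i(G/P,G\times_PB)$, where the $P$-module $B$ restricts to $M$ as
$\xi\otimes R(\CO')_\psi\otimes S(\fn^*)$. The multiplicity space of an
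irreducible $G$-module $F$ in it is the $i$th cohomology of the complex
$\Hom_M(F\otimes\bigwedge^\bullet\fn,B)$; see \cite{Bo}. This complex is finite
dimensional, as one sees from the action of the center of $M$. Since
$\sum(-1)^i\bigwedge^i\fn^*\otimes S(\fn^*)=1$, its Euler characteristic is
$\dim\Hom_M(F,\xi\otimes R(\CO')_\psi)$.
\end{proof}

Now let $G=Sp(V)$ or $SO(V)$. The stabilizer $P$ of an isotropic subspace $U$ of
dimension $k$ has Levi factor $M=GL(k)\times G'$, where $G'$ is the group of the
same kind attached to $V'=U^\perp/U$. A \emph{virtual module} is a rational
combination, possibly infinite, of irreducible algebraic modules. The next
lemma says that the factor $GL(k)$ can be cancelled.

\begin{lemma}\label{l:cancel}
Let $Y=\sum y_\nu F_\nu$ be a virtual $G'$-module which is invariant under the
full isometry group of $V'$. If $\Ind_M^G(1\otimes Y)=0$, then $Y=0$.
\end{lemma}

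\begin{proof}
Otherwise take a highest weight $\mu$ of least length with $y_\mu\ne0$. Let $F$
be the irreducible $G$-module with extremal weight $(0,\mu)$; it contains
$1\otimes F_\mu$. If $F$ contains $1\otimes F_\nu$ and $y_\nu\neq0$, then
$(0,\nu)$ is extremal too. Then $\nu$ is a signed permutation of $\mu$, and
$y_\nu=y_\mu$. So the multiplicity of $F$ in the induced module is a positive
multiple of $y_\mu$, a contradiction.
\end{proof}

View $G$ as a real group. We write its virtual characters as polynomials in
commuting symbols $[a,b]=[-a,-b]$, where $a,b\in\frac12\bZ$ and $a-b\in\bZ$. The
principal series $X(\la,\la')$, induced from $\prod z_i^{\la_i}\bar z_i^{\la'_i}$,
has polynomial $\prod[\la_i,\la'_i]$. In type D a character and its
$O(V)$-conjugate have the same polynomial, and the polynomial stands for their
mean.

Let $I_k=(\frac{k-1}2,\frac{k-3}2,\dots,-\frac{k-1}2)$. Write $\omega\rtimes X$
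for normalized parabolic induction from $GL(k)\times G'$. Its restriction to $K$
is $\Ind_M^G$ of the restriction to $K\cap M$. If
$\omega=\det^s\overline{\det}{}^{\,t}$, then by Weyl's character formula and
induction in stages, passing from $X$ to $\omega\rtimes X$ multiplies the
polynomial by
\begin{equation}\label{e:weyl}
\det\big([a+s,b+t]\big)_{a,b\in I_k}.
\end{equation}
For $\omega=1$ this factor is $T_k=\det\Theta_k$, where
$\Theta_k=([a,b])_{a,b\in I_k}$. The matrix $\Theta_k$ acts on functions on $I_k$
and commutes with the involution $Jf(a)=(-1)^{k-1}f(-a)$. Let $D_k^\pm$ be its
determinant on the $\pm1$ eigenspace. Then
\[
T_k=D_k^+D_k^-\qquad(k\ge0).
\]
Again by Weyl's formula, $D_k^+$ is the trivial character of $SO(k+1)$, and for
odd $k$, $D_k^-$ is the trivial character of $Sp(k-1)$. Set $D^+_{-1}=2$ and
$D^-_{-1}=0$. For $p\ge q\ge0$ of equal parity and $\eta\in\{0,1\}$, define
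\[
E_\eta(p,q)=\tfrac12\big(D^-_{p+1}D^+_{q-1}+(-1)^\eta D^+_{p+1}D^-_{q-1}\big).
\]
In particular $E_\eta(p,0)=D^-_{p+1}$ and $E_\eta(0,0)=1$.

\begin{lemma}\label{l:det}\
\begin{enumerate}
\item[(a)] For $k\ge1$, $E_\eta(k,k)$ is the factor \eqref{e:weyl} of the
character $\omega_\eta=|{\det}|\,{\det}^{-\eta}$ of $GL(k)$.
\item[(b)] For $p>q$, we have
$T_{p-1}E_\eta(p,q)=\sum E_{\eta'}(p,p)\,E_{\eta''}(p-2,q)$, the sum being over
the two pairs with $\eta'+\eta''\equiv\eta \pmod 2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Schur complement of the central block $\Theta_{k-1}$ in $\Theta_{k+1}$
commutes with $J$, so it has the form
$\left(\begin{smallmatrix}u&v\\v&u\end{smallmatrix}\right)$, and
$D^\pm_{k+1}=(u\pm(-1)^kv)D^\pm_{k-1}$. Hence $E_0(k,k)=uT_{k-1}$ and
$E_1(k,k)=(-1)^{k-1}vT_{k-1}$. These are the minors of $\Theta_{k+1}$ with rows
$I_k+\frac12-\eta$ and columns $I_k+\frac12$, which proves (a). In (b) the cross
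terms cancel, and the remaining terms have the common factor
$D^+_{p-1}D^-_{p-1}$.
\end{proof}

An orbit is \emph{stably trivial} if it is special and $A(\CO)$ equals Lusztig's
quotient $\overline{A(\CO)}$; see \cite{B2}, \cite{B3}. Let $\Pi(\CO)$ be the set
of irreducible $(\fg,K)$-modules with wave front set $\overline\CO$ and
infinitesimal character $(\la_\CO,\la_\CO)$. Here $\la_\CO$ is the parameter of
\cite{B2}, recalled in the next section.

\begin{theorem}[Barbasch]\label{t:main}
Let $G$ be $GL(n)$, $Sp(V)$ or $SO(V)$, and let $\CO$ be stably trivial. The
Barbasch--Vogan correspondence $\chi\mapsto X_\chi$ is a bijection from the
characters of $A(\CO)$ to $\Pi(\CO)$, and
\begin{enumerate}
\item $X_\chi=|A(\CO)|^{-1}\sum_{x\in A(\CO)}\chi(x)R_x$, with $R_x$ as in
Theorem \ref{t:bv};
\item $X_\chi|_K\cong R(\CO)_\chi$;
\item $X_\chi$ is unitary.
\end{enumerate}
\end{theorem}

The bijection and (1) are the classification of Barbasch and Vogan. They define
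the modules in question, and we quote them, as \cite{B2} does. We prove (2) and
(3).

The argument in \cite{B2} induces $X_\chi$ to a larger group in which the orbit
is triangular. It then compares multiplicities using a limit argument, the
decomposition of induced unipotent modules, and the results of \cite{V2} on
associated cycles and linear independence. Unitarity is taken from \cite{B1}.
Other approaches use theta lifting (\cite{B3}, \cite{W}), quantizations of
symplectic singularities \cite{LMM}, or mixed Hodge modules \cite{DM}; see also
\cite{Y}. The methods of \cite{LMM} and \cite{DM} apply to exceptional groups as
well, and ours does not.

We keep from \cite{B2} the idea of enlarging the group, but apply it to
$R(\CO)_\chi$ by itself. Every step is then an equality, and Lemma
\ref{l:cancel} leads back to the original group. The outcome is a product
formula for $R(\CO)_\chi$, obtained without any knowledge of $\Pi(\CO)$. The same
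product is the character of $X_\chi$, and unitarity can be read off from it.

\section{The classical groups}

\noindent{\bf Type A.}\quad Let $c_0,c_1,\dots$ be the columns of the partition
of $\CO$, and $M=\prod GL(c_i)$. Then $\la_\CO=(I_{c_0},I_{c_1},\dots)$, and the
only member of $\Pi(\CO)$ is the module $R_1$ unitarily induced from the trivial
character of $M$ (\cite{BV}, \cite{V1}). The orbit is induced from $0\in\fm$ and
$G(e)$ is connected. So $P(e)=G(e)$, and Proposition \ref{p:ind} gives
$\Ind_M^G1\cong R(\CO)$.

\medskip
\noindent{\bf Types B, C, D.}\quad The columns of the partition of $\CO$ are the
dimensions $c_i$ of the spaces $U_i=\ker e\cap e^iV$, $i\ge0$. Rename them
\[
(p_1,q_1)\dots(p_r,q_r)\ \text{ for }Sp(V),\qquad
(q_0)(p_1,q_1)\dots(p_r,q_r)\ \text{ for }SO(V),
\]
where $p_r>0$, $q_r\ge0$ and $p_{r+1}=0$. By \cite[\S\S5.1, 6.1]{CM}, $p_j$ and
$q_j$ have the same parity, and
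\begin{equation}\label{e:cent}
\dim G(e)=\sum\binom{p_j+1}2+\sum\binom{q_j}2 .
\end{equation}
The centralizer of $e$ in the isometry group has Levi factor
$\prod Sp(p_j-q_j)\times\prod O(q_j-p_{j+1})$, whose factors act on the
quotients $U_i/U_{i+1}$. Let $\delta_j$ be the determinant on the space $U_i$
belonging to the column $q_j$. It is the product of the determinants of the
$O(q_l-p_{l+1})$ with $l\ge j$, and $\delta_0=\det_V$.

Call $\CO$ \emph{reduced} if $q_j>p_{j+1}$ whenever $q_j>0$. In that case the
$\delta_j$ with $j\ge1$ and $q_j>0$ are a basis over $\bZ/2$ of the characters of
$A(\CO)$. We put $\chi_\eta=\prod_{j\ge1}\delta_j^{\eta_j}$ for
$\eta\in\{0,1\}^r$.

\begin{lemma}\label{l:cols}
Suppose that one of the following holds.
\begin{enumerate}
\item[(i)] $c_i=c_{i+1}>0$, and $U=U_{i+1}$.
\item[(ii)] $i\ge1$, $U_i/U_{i+1}$ is an orthogonal plane, and $U$ is the
preimage of an isotropic line in it.
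\end{enumerate}
Then $U$ is isotropic, \eqref{e:dim} holds for its stabilizer $P$, and
$\CO'\subset\fg'$ is obtained by deleting the columns $c_i,c_{i+1}$. The
determinant attached to a column of $\CO'$ pulls back on $P(e)$ to the one
attached to the same column of $\CO$. In case (i), $P(e)=G(e)$. In case (ii),
$P(e)$ is the kernel of the determinant on $U_i/U_{i+1}$.
\end{lemma}

\begin{proof}
The space $\ker e\cap eV$ is isotropic and contains $U$. Write
$V=\bigoplus V_s\otimes\mathbb C^s$, where $V_s\cong U_{s-1}/U_s$ is the
multiplicity space of the Jordan block of size $s$. Passing to $U^\perp/U$ keeps
the spaces $V_s$ and replaces each size $s>i$ by $\max(s-2,i)$. This gives the
claims on columns and determinants. The deleted columns contribute $(\dim U)^2$
to \eqref{e:cent}, which gives \eqref{e:dim}. Finally $G(e)$ preserves each
$U_l$, and the stabilizer of an isotropic line in $O(2)$ is $SO(2)$.
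\end{proof}

If $\CO$ is not reduced, apply (i) to two columns $q_j=p_{j+1}=k>0$. The
nontrivial orthogonal factors of the centralizer do not change, so
$A(\CO)=A(\CO')$. Proposition \ref{p:ind} gives
\begin{equation}\label{e:red}
R(\CO)_\chi\cong\Ind_M^G\big(1\otimes R(\CO')_\chi\big).
\end{equation}
In this case $\la_\CO=(I_k,\la_{\CO'})$. If $\CO$ is reduced, $\la_\CO$ consists
of the strings $(\frac{p_j}2,\frac{p_j}2-1,\dots,1-\frac{q_j}2)$, together with
$\rho$ of $SO(q_0)$ in the orthogonal case.

\medskip
\noindent{\bf Regular functions.}\quad For reduced $\CO$, set
\[
\Phi_\eta=D^+_{q_0-1}\prod_{j=1}^rE_{\eta_j}(p_j,q_j),
\]
omitting the first factor if $V$ is symplectic or zero. Together with
\eqref{e:red}, the next theorem computes $R(\CO)_\chi$ for all orbits, whether
stably trivial or not.

\begin{theorem}\label{t:fun}
If $\CO$ is reduced, then $R(\CO)_{\chi_\eta}=\Phi_\eta|_K$.
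\end{theorem}

\begin{proof}
Suppose first that $p_j=q_j$ for all $j$, and induct on $r$. For $r=0$ both
sides are the trivial module. For $r>0$, delete the last two columns by Lemma
\ref{l:cols}(i). Then $k=q_r$, and $\det_U=\delta_r$ on $P(e)=G(e)$. The claim
follows from Lemma \ref{l:det}(a) and Proposition \ref{p:ind} with
$\xi=\det_U^{-\eta_r}$, once we produce $\Delta$ for $\eta_r=1$. (The line bundle
is then the Pl\"ucker bundle, which is globally generated.)

Let $s$ be the number of columns of $\CO$. For $z\in\overline{\CO'}+\fn$, the
operator $z^{s-1}$ kills $U^\perp$ and has image in $U$. Choose
$v_1,\dots,v_k\in V$ giving a basis of $V/U^\perp$, and put
\[
\Delta(z)=\det\langle v_a,z^{s-1}v_b\rangle .
\]
This transforms by $\det_U^2$. If $s=2$, it is the determinant of a generic
symmetric matrix, which is irreducible. If $s>2$ and $z\in y+\fn$ with
$y\in\CO'$, the entries are $-\langle w_a,y^{s-3}w_b\rangle$. Here $w_a$ is the
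image of $zv_a$ in $V'$, and these vectors are part of a system of affine
coordinates on $y+\fn$. So $\Delta$ is the Gram determinant of $k$ free vectors
for a symmetric form of rank $q_{r-1}>k$. As a function of any one $w_a$, the
others being generic, it is a quadratic form of rank $q_{r-1}-k+1\ge2$. Hence
$\Delta$ is nonzero and has no repeated factor.

In general, induct on $\sum(p_j-q_j)$. If $p_j>q_j$, let $\CO^+$ be the orbit of
the larger group $G^+$ obtained by the replacement
\[
(p_j,q_j)\ \longrightarrow\ (p_j,p_j)(p_j-2,q_j).
\]
A final pair $(0,0)$ does no harm, since its $\delta$ and $E_\eta$ equal $1$. The
orbit $\CO^+$ is reduced and has a smaller sum. Lemma \ref{l:cols}(ii), applied
to the two middle columns, returns $\CO$, with $M=GL(p_j-1)\times G$. The group
$P(e^+)=\ker\delta_j\delta_{j+1}$ has index two in $G^+(e^+)$. The two extensions
of $\chi_\eta$ to $G^+(e^+)$ are the $\chi_{\eta^+}$ in which $\eta_j$ is
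replaced by $(\eta',\eta'')$ with $\eta'+\eta''\equiv\eta_j$. By Proposition
\ref{p:ind}, the inductive hypothesis and Lemma \ref{l:det}(b),
\begin{align*}
\Ind_M^{G^+}\big(1\otimes R(\CO)_{\chi_\eta}\big)
&=\sum_{\eta^+}R(\CO^+)_{\chi_{\eta^+}}=\sum_{\eta^+}\Phi_{\eta^+}|_{K^+}\\
&=(T_{p_j-1}\Phi_\eta)|_{K^+}=\Ind_M^{G^+}\big(1\otimes\Phi_\eta|_K\big).
\end{align*}
In the orthogonal case $R(\CO)_{\chi_\eta}$ is $O(V)$-invariant, because the
centralizer of $e$ in $O(V)$ has abelian component group and, as $q_0>p_1$,
contains an element of determinant $-1$. Lemma \ref{l:cancel} now completes the
proof.
\end{proof}

\noindent{\bf Character formulas.}\quad From here on $\CO$ is stably trivial.
Equivalently, every nonzero column has the parity of $\dim V$; see the
description of $\overline{A(\CO)}$ in \cite[\S2.4]{TWZ}. Suppose $\CO$ is
reduced. For $x\in A(\CO)$ let $x_j=\delta_j(x)=\pm$, and put
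\begin{equation}\label{e:Dx}
D(x)=\sum_{\chi_\eta}\chi_\eta(x)\Phi_\eta
=D^+_{q_0-1}\prod_{j=1}^rD^{-x_j}_{p_j+1}D^{x_j}_{q_j-1}.
\end{equation}
The sum is over the distinct characters. A factor of index $-1$ is omitted, and
so is the first factor if $V$ is symplectic.

Each factor $D_k^\pm$ is a determinant on the even or on the odd functions on
$I_k$. It uses a block of coordinates of $\la=\la_\CO$, which we call even or odd
accordingly. After conjugation by the Weyl group $W$, this block consists of the
nonnegative elements of $I_k$ if it is even, and of the positive ones if it is
odd. Let $\pi_x$ be the product over all blocks of $\prod_{a<b}(t_a^2-t_b^2)$,
multiplied by the coordinates $t_a$ of the odd blocks. It generates an
irreducible representation $\sigma_x$ of $W$. This is the representation that
Lusztig attaches to $x$, with his symbols rewritten in terms of columns
(\cite[\S\S4.5, 4.6, 13.1]{L}; see also \cite[Proposition 2.7]{TWZ}).

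The following classification is all that we quote about $\Pi(\CO)$.

\begin{theorem}\label{t:bv}\
\begin{enumerate}
\item[(a)] {\rm(\cite[Theorem III]{BV})} If $\CO$ is reduced, so that its dual
orbit is even, then $\Pi(\CO)$ consists of the distinct modules with characters
\[
X_\chi=\frac1{|A(\CO)|}\sum_x\chi(x)R_x,\qquad
R_x=\frac1{|W_\la|}\sum_{w\in W}\tr\sigma_x(w)\,X(\la,w\la).
\]
\item[(b)] {\rm(\cite[\S2.9]{BMSZ}; see \cite[Theorem 2.5]{TWZ})} If $\CO$ and
$\CO'$ are as in \eqref{e:red}, then $X'\mapsto1\rtimes X'$ is a bijection from
$\Pi(\CO')$ to $\Pi(\CO)$. In this case one sets $X_\chi=1\rtimes X'_\chi$ and
$R_x=1\rtimes R'_x$.
\end{enumerate}
\end{theorem}

By (b) and \eqref{e:red}, it suffices to prove Theorem \ref{t:main} for reduced
orbits. We first put (a) in product form; compare \cite[Proposition 6.6]{BV}.

\begin{lemma}\label{l:prod}
If $\CO$ is reduced, then $R_x=D(x)$. Hence $X_{\chi_\eta}$ has character
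$\Phi_\eta$.
\end{lemma}

\begin{proof}
Let $H$ be the group of signed permutations preserving each block, and
$\varepsilon$ the character by which it acts on $\pi_x$. An
$\varepsilon$-eigenfunction of $H$ on $W\la$ can be nonzero at $t$ only if the
$|t_a|$ are distinct in each block, and nonzero in each odd block. The
coordinates all lie in one class modulo $\bZ$, and in each block those of $\la$
are the smallest that meet these conditions. Since $\sum|t_a|$ is constant on
$W\la$, the function is supported on $H\la$. It is therefore a multiple of
$\pi_x$, which does not vanish at $\la$.

In type D the same holds for eigenfunctions of $H\cap W$. Indeed, the other
extension of $\varepsilon|_{H\cap W}$ to $H$ exchanges the conditions on even and
odd blocks. This raises the least possible $\sum|t_a|$ by the number of
coordinates in even blocks minus the number in odd blocks. That difference is
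at least $\frac12\sum(q_j-p_{j+1})>0$, so this extension has no eigenfunction.

It follows that $\sigma_x$ occurs exactly once in the functions on $W\la$, so its
$W_\la$-coinvariants have dimension one. The map
$f\mapsto\sum_tf(t)X(\la,t)$ is $W_\la$-invariant, so the image of $\sigma_x$ has
dimension at most one. This image contains $R_x$ by definition. It also contains
$D(x)$, since expanding the determinants gives a multiple of
$\sum_{h\in H}\varepsilon(h)X(\la,h\la)$. In both, the coefficient of $X(\la,\la)$
is $1$.
\end{proof}

Lemma \ref{l:prod} and Theorem \ref{t:fun} prove part (2) of Theorem
\ref{t:main}.

\medskip
\noindent{\bf Unitarity.}\quad We descend along irreducible unitary induction, a
familiar device (see \cite{B1} and \cite{BT}). Let $\CO$ be reduced.

Suppose first that all the differences $q_j-p_{j+1}$ are at most $2$. By parity,
$q_j=p_{j+1}+2$ for $j<r$. In \eqref{e:Dx} with $x=1$, neighboring factors then
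combine:
\[
D^+_{q_j-1}D^-_{p_{j+1}+1}=T_{q_j-1}\qquad(j<r).
\]
The last factor $D^+_{q_r-1}$ is $T_1$, or $1$, or absent. In the symplectic case
there remains $D^-_{p_1+1}$, the trivial character of $Sp(p_1)$. So
$\sum_\chi X_\chi=D(1)$ is the polynomial of a module unitarily induced from the
trivial character of a Levi subgroup. Each $X_\chi$ is a constituent of this
module or of its $O(V)$-conjugate, and is unitary.

Now suppose some $q_j>p_{j+1}+2$. Insert the pair $(k,k)$, with $k=q_j-2$, after
the column $q_j$. The new orbit $\CO^+$ is reduced and stably trivial. The first
column does not change, so finitely many insertions lead to the previous case.
By induction we may assume that $\Pi(\CO^+)$ consists of unitary modules. The
character $\omega_1=|{\det}|/\det$ of $GL(k)$ is unitary. By Lemma
\ref{l:det}(a), the polynomial of $\omega_1\rtimes X_{\chi_\eta}$ is
$E_1(k,k)\Phi_\eta$, and by Lemma \ref{l:prod} this is the character of a member
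of $\Pi(\CO^+)$. So the induced module is irreducible and unitary.

Hermitian duality sends $[a,b]$ to $[-b,-a]=[b,a]$. It transposes the matrices
$\Theta_l$, and so fixes every $D_l^\pm$ and $\Phi_\eta$. Thus $X_{\chi_\eta}$ has
a nondegenerate invariant Hermitian form. If this form were indefinite, then by
Frobenius reciprocity the induced form on $\omega_1\rtimes X_{\chi_\eta}$ would
be indefinite too, which is impossible on an irreducible unitary module. This
proves (3), and completes the proof of Theorem \ref{t:main}. \qed

\end{document}
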